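# Proof of three conjectured Ramanujan-type series for $1/\pi^2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove two series for $1/\pi^2$ conjectured by Guillera in 2003, with arguments $-1/80^3$ and $1/7^4$, and the series with argument $(3/5)^6$ conjectured by Almkvist and Guillera. We also prove a further series, with argument $2^{16}/11^6$. All four follow from one residue formula on a Hecke correspondence.

## 1. Introduction

Write $(a)_k=a(a+1)\cdots(a+k-1)$ and $(a_1,\dots,a_r)_k=(a_1)_k\cdots(a_r)_k$.

**Theorem.** *The following identities hold.*

$$\sum_{k\ge0}\frac{(\frac12,\frac13,\frac23,\frac16,\frac56)_k}{k!^5}\,(5418k^2+693k+29)\,\frac{(-1)^k}{80^{3k}}=\frac{128\sqrt5}{\pi^2},\tag{I}$$

$$\sum_{k\ge0}\frac{(\frac12,\frac18,\frac38,\frac58,\frac78)_k}{k!^5}\,(1920k^2+304k+15)\,\frac1{7^{4k}}=\frac{56\sqrt7}{\pi^2},\tag{II}$$

$$\sum_{k\ge0}\frac{(6k)!}{k!^6}\,(532k^2+126k+9)\,\frac1{10^{6k}}=\frac{375}{4\pi^2},\tag{III}$$

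$$\sum_{k\ge0}\frac{(\frac1{12},\frac14,\frac5{12},\frac7{12},\frac34,\frac{11}{12})_k}{(\frac32)_k\,k!^5}\,(267030k^3+181611k^2+25888k+1120)\,\frac{2^{16k}}{11^{6k}}=\frac{3993\sqrt{33}}{2\pi^2}.\tag{IV}$$

### Previous results

Guillera found the first series of this kind and proved several by the Wilf–Zeilberger (WZ) method [G1, G3]. He conjectured (I) and (II) from numerical evidence [G2, (2-4), (2-5)]. Almkvist and Guillera conjectured (III) in [AG].

The strongest previous results I know are those of Au [Au1]. His WZ seeds prove further conjectures of this type, including series for $1/\pi^3$ and $1/\pi^4$. He singles out (II) as beyond the reach of that technique, and notes in [Au2] that the existing proofs of Guillera's series rely on the WZ method.

Identities (III), (I) and (II) are entries 12, 13 and 15 in the table of Dembélé, Panchishkin, Voight and Zudilin [DPVZ], who relate such series experimentally to Hilbert modular forms. For the link with special fibres of Calabi–Yau families, see also [GGKP].

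To my knowledge, none of (I)–(III) has been proved before, and (IV) is new. This paper does not treat the series with golden-ratio argument conjectured in [AG], or the associated supercongruences.

### The idea

Chen and Scheidegger [CS] explain a special fibre of the mirror bicubic as follows. They write its period as a Hadamard product of two modular periods, that is, as an integral over a curve $s\tilde s=z$ in the square of a modular curve. They then find the value of $z$ at which an extra modular symmetry is compatible with this curve.

We use the same idea with two changes.

* Each elliptic factor is replaced by its fourth symmetric power. A hypergeometric term then appears as the Casoratian of a three-term recurrence. For (I) it is, up to a polynomial factor, the bicubic term $(\frac13,\frac13,\frac23,\frac23)_k/k!^4$.
* The extra automorphism is replaced by a Hecke correspondence $\tilde s(\tau)=s(N\tau)$. The special value $z$ is the one at which the correspondence is tangent to the curve $s\tilde s=z$.

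No result of [CS] is needed in the proof. The use of Eichler integrals to study recurrences goes back to Beukers [Be]. Bol's identity is used for telescoping with meromorphic modular forms by Au [Au3].

Section 3 proves the residue formula, Section 4 derives the modular equations, and Section 5 evaluates the residues.

## 2. Notation and classical facts

Let $q=e^{2\pi i\tau}$, $D=q\,d/dq$ and $\eta_d=\eta(d\tau)$. For $\ell=1,2,3$ we use the following data. Here $E$ is a modular form of weight $e$ on $\Gamma_0(\ell)$, with character $\left(\frac{-3}{\cdot}\right)$ when $\ell=3$.

| $\ell$ | $m$ | $e$ | $\kappa$ | $E$ |
|---|---|---|---|---|
| 1 | 3 | 4 | 1728 | $1+240\sum_{n\ge1}\sigma_3(n)q^n$ |
| 2 | 4 | 2 | 256 | $1+24\sum_{n\ge1}\big(\sum_{d\mid n,\ d\text{ odd}}d\big)q^n$ |
| 3 | 6 | 1 | 108 | $\sum_{i,j\in\mathbb Z}q^{i^2+ij+j^2}=1+6q+6q^3+6q^4+12q^7+\cdots$ |

Put

$$\gamma=\frac{E}{(\eta_1\eta_\ell)^e},\qquad f=E^{m-2},\qquad s=\frac{\kappa}{\gamma^m}=\frac{\kappa q}{E^m}\prod_{n\ge1}\big((1-q^n)(1-q^{\ell n})\big)^{em}.\tag{1}$$

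For squarefree $M$, let $\Gamma_0(M)^+$ be the group generated by $\Gamma_0(M)$ and all its Atkin–Lehner involutions. We use three classical facts. For the first two see [BBG, Co], and for the third see [CN].

**(F1)** The function $s$ is invariant under $\Gamma_0(\ell)^+$, and $f$ has weight $4$ and trivial character for this group. In particular $f(-1/\ell\tau)=\ell^2\tau^4f(\tau)$.

**(F2)** Let $a=\frac14-\frac1{2m}$, $b=\frac14+\frac1{2m}$ and $F(s)={}_2F_1(a,b;1;s)$. Near $q=0$,
$$f=F(s)^4,\qquad Ds=s\sqrt{1-s}\,F(s)^2.$$

**(F3)** For $M=5,14,10,33$, the group $\Gamma_0(M)^+$ has genus zero and one cusp. The function $X$ in the table below identifies $\Gamma_0(M)^+\backslash\mathbb H$ with $\mathbb C$.

The four identities correspond to the following four cases, with $M=\ell N$. The additive constants in $X$ are chosen for convenience.

| Case | $\ell$ | $N$ | $t$ | $X$ |
|---|---|---|---|---|
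| I | 1 | 5 | $(\eta_1/\eta_5)^6$ | $t+125/t+130$ |
| II | 2 | 7 | $(\eta_1\eta_7/\eta_2\eta_{14})^3$ | $t+8/t+16$ |
| III | 2 | 5 | $(\eta_1\eta_5/\eta_2\eta_{10})^4$ | $t+16/t+28$ |
| IV | 3 | 11 | $\eta_1\eta_{11}/\eta_3\eta_{33}$ | $t+3/t+9/2$ |

From now on $(\ell,N)$ is one of these pairs. For any function $g$ write $\tilde g(\tau)=g(N\tau)$. The central object is the differential

$$\omega=\frac1\kappa\left(\frac{f}{\tilde f}\,ds+N^4\,\frac{\tilde f}{f}\,d\tilde s\right).\tag{2}$$

## 3. A residue formula for $1/\pi^2$

For $k\ge0$ put
$$\varphi_k=f\,s^{k-1}Ds,\qquad \psi_k=\frac{s^k}{f},\qquad \rho_k=\prod_{j=-2}^{2}\Big(k+1+\frac jm\Big).$$

**Lemma 1.** *There are constants $p_k$ such that*
$$D^5\psi_k=k^5\varphi_k-p_k\varphi_{k+1}+\rho_k\varphi_{k+2}.\tag{3}$$

*Proof.* The hypergeometric equation of $F$ has Wronskian $1/(s\sqrt{1-s})$. By (F2), $F\log q$ is therefore a second solution.

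Let $\theta=s\,d/ds$, and let $\mathcal L=\theta^5+\sum_{i=0}^4\alpha_i(s)\theta^i$ be the fourth symmetric power of this equation. Its solutions are $f\cdot(\log q)^j$ for $0\le j\le4$. It is Fuchsian with singular points $0,1,\infty$. So the $\alpha_i$ are rational functions that are holomorphic on $\mathbb P^1\setminus\{1\}$.

At $s=1$, the Fuchs condition says that $\alpha_4$ and $\alpha_3$ have poles of order at most $1$ and $2$. The hypergeometric equation has local solutions $u_0,u_1$ there with exponents $0,\frac12$. Hence $\mathcal L$ has the holomorphic solutions
$$y_0=u_0^4,\qquad y_1=u_0^2u_1^2,\qquad y_2=u_1^4,$$
which vanish to orders $0,1,2$. The matrix $(\theta^iy_j)_{0\le i,j\le2}$ is thus invertible at $s=1$. Solving the equations $\mathcal Ly_j=0$ for $\alpha_0,\alpha_1,\alpha_2$ shows that these also have poles of order at most $2$. Consequently
$$(1-s)^2\mathcal L=P_0(\theta)-sP_1(\theta)+s^2P_2(\theta)$$
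for polynomials $P_i$, with $P_0$ and $P_2$ monic of degree $5$.

All exponents at $0$ vanish, so $P_0(\theta)=\theta^5$. At infinity there are solutions asymptotic to $s^{-1-j/m}$ for $-2\le j\le2$, so $P_2(k)=\rho_k$.

The operator $y\mapsto D^5(y/f)$ has the same kernel as $\mathcal L$. Its coefficient of $\theta^5$ is $(Ds/s)^5/f$, which equals $(1-s)^2f\,Ds/s$ by (F2). Hence
$$D^5(y/f)=\frac{f\,Ds}{s}\,(1-s)^2\mathcal Ly .$$
Take $y=s^k$ and $p_k=P_1(k)$. ∎

**Lemma 2.** *Let $r=\frac1{50},\frac18,\frac14$ for $\ell=1,2,3$ respectively. Then $E$ has exactly one zero $q_0$ in $|q|\le r$. It is simple, and $-r<q_0<-r^N$. Moreover, the numbers*
$$S_1=\max_{|q|=r}|s|,\qquad S_2=\max_{|q|\le r^N}|s|$$
*satisfy $S_1S_2<1$.*

*Proof.* Put $q=re^{i\vartheta}$. Bounding the tails of the series for $E$ termwise gives
$$\operatorname{Re}\frac Eq\ \ge\ \begin{cases}240-50-50=140,&\ell=1,\\ 24-8-5=11,&\ell=2,\\ 6+4\cos\vartheta+\frac38\cos2\vartheta-\frac1{10}\ \ge\ \frac94,&\ell=3.\end{cases}$$
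By the argument principle, $E$ has exactly one zero in the disc, counted with multiplicity. It lies in $(-r,0)$ because $E(-r)<0<E(0)$.

On $|q|=r$ we have $|E|\ge\frac{14}5,\frac{11}8,\frac9{16}$ respectively. By (1),
$$|s|\le\frac{\kappa r}{|E|^m}\exp\Big(em\Big(\frac r{1-r}+\frac{r^\ell}{1-r^\ell}\Big)\Big).$$
This gives $S_1<3,\ 33,\ 7000$ respectively.

For $|q|\le r^N$ we have $|E-1|<10^{-3}$, so $|q_0|>r^N$, and (1) gives $|s|\le2\kappa r^N$. Thus $S_2\le 2\cdot10^{-5},\ \frac1{64},\ 6\cdot10^{-5}$ respectively. In each case $S_1S_2<1$. ∎

In what follows, $\operatorname{Res}$ always denotes the residue at $q=q_0$.

**Lemma 3.** $\displaystyle\operatorname{Res}(f\,ds)=\frac{3m^3\cot^2(\pi/m)}{2\pi^2}.$

*Proof.* On the segment $(q_0,0)$ the function $s$ is real and negative, and $s\to-\infty$ as $q\to q_0$. The identity $f=F(s)^4$ continues analytically along this segment.

For $s<-1$, Gauss's connection formula reads
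$$F(s)=A_1(-s)^{-a}(1+\cdots)+A_2(-s)^{-b}(1+\cdots),$$
where the brackets are convergent power series in $1/s$ and
$$A_1=\frac{\Gamma(b-a)}{\Gamma(b)\Gamma(1-a)},\qquad A_2=\frac{\Gamma(a-b)}{\Gamma(a)\Gamma(1-b)}.$$
Since $a+b=\frac12$ and $b-a=\frac1m$, the reflection formula gives
$$A_1A_2=-\frac{\pi m}{\sin(\pi/m)}\cdot\frac{\sin\pi a\,\sin\pi b}{\pi^2}=-\frac m{2\pi}\cot\frac\pi m .$$

The pole of $s$ at $q_0$ has order $m$, so $v=(-s)^{-1/m}$ is a local coordinate there. In this coordinate
$$ds=mv^{-m-1}dv,\qquad f=\sum_{j=0}^4\binom4jA_1^{4-j}A_2^j\,v^{m-2+j}g_j(v^m),\qquad g_j(0)=1.$$
As $m\ge3$, only $j=2$ contributes to the residue, which equals $6m(A_1A_2)^2$. ∎

**Proposition 4.** *Put*
$$h_k=\prod_{j=1}^k\Big(1-\frac1{m^2j^2}\Big)\Big(1-\frac4{m^2j^2}\Big),\qquad \beta_k=\operatorname{Res}\big((s\tilde s)^k\omega\big).$$
*Then*
$$\sum_{k\ge0}h_k\beta_k=\frac{C_\ell}{\pi^2},\qquad\text{where}\quad C_1=\frac1{128},\quad C_2=\frac38,\quad C_3=9.\tag{4}$$

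*Proof.* For $k\ge1$, the function $\varphi_k$ is holomorphic in $|q|<|q_0|$ and vanishes at $0$. Let $\Psi_k$ be the unique holomorphic function on this disc with $D^5\Psi_k=\varphi_k$ and $\Psi_k(0)=0$. By Lemma 2, $\tilde\Psi_k$ is holomorphic on $|q|\le r$. Define
$$R_k=\operatorname{Res}\Big[\big(\varphi_k\tilde\Psi_{k+1}-\varphi_{k+1}\tilde\Psi_k\big)\frac{dq}q\Big]\qquad(k\ge1),$$
and put $\Psi_0=0$ and $R_0=0$.

*Telescoping.* Integrating (3) five times gives
$$\psi_k-\delta_{k,0}=k^5\Psi_k-p_k\Psi_{k+1}+\rho_k\Psi_{k+2}.\tag{5}$$
The Kronecker delta appears because $\psi_0=1/f$ has constant term $1$.

Substitute (5), with $q$ replaced by $q^N$, and (3) into the left side of the next formula. The terms containing $p_k$ cancel, and we obtain
$$\operatorname{Res}\Big[\big(\varphi_{k+1}(\tilde\psi_k-\delta_{k,0})-(D^5\psi_k)\tilde\Psi_{k+1}\big)\frac{dq}q\Big]=\rho_kR_{k+1}-k^5R_k.\tag{6}$$

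Exact differentials have no residue, and $D^5\tilde\Psi_{k+1}=N^5\tilde\varphi_{k+1}$. So five integrations by parts replace $-(D^5\psi_k)\tilde\Psi_{k+1}$ in (6) by $N^5\psi_k\tilde\varphi_{k+1}$. By the definitions,
$$\big(\varphi_{k+1}\tilde\psi_k+N^5\psi_k\tilde\varphi_{k+1}\big)\frac{dq}q=\kappa\,(s\tilde s)^k\omega,\qquad \varphi_1\frac{dq}q=f\,ds.$$
Thus (6) becomes
$$\kappa\beta_k-\delta_{k,0}\operatorname{Res}(f\,ds)=\rho_kR_{k+1}-k^5R_k.$$
Multiply by $h_k$ and use $h_k\rho_k=(k+1)^5h_{k+1}$. Summing gives, for $K\ge1$,
$$\kappa\sum_{k=0}^{K-1}h_k\beta_k=\operatorname{Res}(f\,ds)+K^5h_KR_K.\tag{7}$$

*The remainder.* The differential defining $R_K$ has no pole in $|q|\le r$ other than $q_0$. So $2\pi iR_K$ is its integral over $|q|=r$.

On this circle $\varphi_K=O(S_1^K)$. On $|q|\le r^N$ we have $|\varphi_K(q)|\le C|q|S_2^K$, with $C$ independent of $K$. Radial integration $g\mapsto\int_0^qg(u)\,du/u$ preserves this bound, so it also holds for $\Psi_K$. Hence $R_K=O\big((S_1S_2)^K\big)$.

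Since $0<h_K\le1$ and $S_1S_2<1$, the last term of (7) tends to $0$. Lemma 3 now gives (4). ∎

## 4. The modular equations

Let $\mathcal G=\Gamma_0(M)^+$ and $G=\gamma\tilde\gamma$, so that
$$s\tilde s=\kappa^2G^{-m}.\tag{8}$$

**Lemma 5.** *The function $G^m$ and the differential $\omega$ are $\mathcal G$-invariant. If $\mu\ge\max(3,m-2)$ is an integer, then $G^\mu\omega$ is holomorphic on $\mathbb H$.*

*Proof.* The group $\mathcal G$ is generated by $\Gamma_0(M)$, the Atkin–Lehner involution $W_\ell$, and $\tau\mapsto-1/M\tau$.

The elements of $\Gamma_0(M)$ and $W_\ell$ lie in $\Gamma_0(\ell)^+$, and so do their conjugates under $\tau\mapsto N\tau$. By (F1) they fix $s$, $\tilde s$ and $f/\tilde f$.

Again by (F1), the map $\tau\mapsto-1/M\tau$ interchanges $s$ and $\tilde s$. It sends $f$ to $\ell^2N^4\tau^4\tilde f$ and $\tilde f$ to $\ell^2\tau^4f$. Hence it interchanges the two terms of (2). This proves the invariance.

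Finally, (1) gives
$$f=(\eta_1\eta_\ell)^4\gamma^{m-2},\qquad f\,ds=-m\kappa\,(\eta_1\eta_\ell)^4\gamma^{-3}d\gamma.$$
The function $\gamma$ is holomorphic on $\mathbb H$, and $\eta$ has no zeros. So both terms of $G^\mu\omega$ are holomorphic. ∎

By (F3), a $\mathcal G$-invariant holomorphic function on $\mathbb H$ that is meromorphic at the cusp is a polynomial in $X$. In particular, it vanishes identically if it is $O(q)$.

Likewise, a $\mathcal G$-invariant holomorphic differential that is meromorphic at the cusp is a polynomial in $X$ times $dX$. It vanishes identically if it is $O(1)\,dq/q$.

The eta products in Section 2 give the following expansions.

| Case | $X$ |
|---|---|
| I | $q^{-1}+124+134q+760q^2+3345q^3+\cdots$ |
| II | $q^{-1}+13+11q+20q^2+57q^3+\cdots$ |
| III | $q^{-1}+24+22q+56q^2+177q^3+352q^4+870q^5+\cdots$ |
| IV | $q^{-1}+\frac72+2q+4q^2+5q^3+6q^4+14q^5+\cdots$ |

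**Lemma 6.** *In cases I, II and IV we have $G=X^2-c$, with $c=11520,\ 112,\ \frac{33}4$ respectively. In case III we have $G^2=X^2(X-20)$.*

*Proof.* In cases I, II and IV, $G$ is the quotient of $E\tilde E$ by, respectively,
$$(\eta_1\eta_5)^8,\qquad(\eta_1\eta_2\eta_7\eta_{14})^2,\qquad\eta_1\eta_3\eta_{11}\eta_{33}.$$
By the standard criterion [On, Theorem 1.64], these eta products have weight $2e$ and trivial character on $\Gamma_0(M)$. The same is true of $E\tilde E$, so $G$ is $\Gamma_0(M)$-invariant.

Since $G^m$ is $\mathcal G$-invariant, $G$ transforms by a character of $\mathcal G/\Gamma_0(M)$. This group has exponent $2$, so $G^2$ is $\mathcal G$-invariant. From (1),
$$G=\begin{cases}q^{-2}+248q^{-1}+4124+34752q+213126q^2+O(q^3)&\text{in case I},\\ q^{-2}+26q^{-1}+79+326q+755q^2+O(q^3)&\text{in case II},\\ q^{-2}+7q^{-1}+8+22q+42q^2+O(q^3)&\text{in case IV}.\end{cases}$$
In each case this is $X^2-c+O(q^3)$. Hence $G^2-(X^2-c)^2$ is $O(q)$, and so it vanishes. Comparing leading coefficients gives $G=X^2-c$.

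In case III, $G^4$ is $\mathcal G$-invariant and
$$G^2=q^{-3}+52q^{-2}+834q^{-1}+4760+24703q+95032q^2+346702q^3+O(q^4).$$
This is $X^2(X-20)+O(q^4)$. Hence $G^4-X^4(X-20)^2$ is $O(q)$, and we conclude in the same way. ∎

**Lemma 7.** *Let $\mu=3$ in cases I and II, and $\mu=4$ in cases III and IV. Then*
$$\omega=-\frac{H\,dX}{G^\mu},$$
*where $H$ is the following polynomial in $X$.*

| Case | $H$ |
|---|---|
| I | $G^2+285750\,G+4095360000-1000\,X(G+38160)$ |
| II | $G^2+4160\,G+614656-X(134\,G+57624)$ |
| III | $X^4-152X^3+5126X^2-50000X$ |
| IV | $G^3+\frac{1095}2G^2+6921\,G+1620-X(53\,G^2+2318\,G-540)$ |

*Proof.* By Lemmas 5 and 6, $G^\mu\omega$ is $\mathcal G$-invariant and holomorphic on $\mathbb H$. Expanding (1) and (2) gives $G^\mu\omega=(\Pi+O(1))\,dq/q$, with $\Pi$ as follows.

| Case | $\Pi$ |
|---|---|
| I | $q^{-5}-504q^{-4}-16632q^{-3}-122976q^{-2}-529603q^{-1}$ |
| II | $q^{-5}-82q^{-4}-243q^{-3}-1194q^{-2}+2242q^{-1}$ |
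| III | $q^{-5}-56q^{-4}-2296q^{-3}-13664q^{-2}-70851q^{-1}$ |
| IV | $q^{-7}-32q^{-6}-211q^{-5}-775q^{-3}+1024q^{-2}+3143q^{-1}$ |

Here the second term of (2) contributes $5^5q^{-1}$ in cases I and III, and nothing in cases II and IV.

The expansions of $X$ above give $-H\cdot DX=\Pi+O(1)$ in each case. So $G^\mu\omega+H\,dX$ is $O(1)\,dq/q$, and therefore vanishes. ∎

**Lemma 8.** *The function $X$ is a local coordinate at $q_0$. We have $X(q_0)=-\sqrt c$ in cases I, II and IV, and $X(q_0)=0$ in case III.*

*Proof.* On $[q_0,0)$ the function $X$ is real and continuous, and $X\to-\infty$ as $q\to0^-$. By Lemma 2 and (8), $G^m$ has no zero on $(q_0,0)$, and it has a zero of order exactly $m$ at $q_0$.

So $X(q_0)$ is the smallest real root of $G^m$, regarded as a polynomial in $X$. This polynomial is $(X^2-c)^m$ or $X^4(X-20)^2$. In both cases the smallest root has multiplicity $m$. Hence $X-X(q_0)$ has a simple zero at $q_0$. ∎

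## 5. Proof of the Theorem

It remains to compute the terms of (4). Put $n=mk$. From the definition of $h_k$,
$$h_k=\frac{(n+1)(n+2)}2\,B_k,\qquad B_k=\frac{(\frac1m,1-\frac1m,\frac2m,1-\frac2m)_k}{k!^4}.\tag{9}$$

### Cases I, II and IV

By Lemma 8, $G$ is a local coordinate at $q_0$, with
$$X=-\sqrt{c+G},\qquad -dX=\frac{dG}{2\sqrt{c+G}}.$$
Write
$$H=\sum_{i=0}^{\mu-1}w_i\,c^i\,G^{\mu-1-i}+X\,V(G),\qquad z=\frac{\kappa^2}{(-c)^m},$$
where $V$ is a polynomial of degree $\mu-2$. Lemmas 6 and 7 give the following values.

| Case | $\sqrt c$ | $z$ | $w_0,w_1,\dots$ |
|---|---|---|---|
| I | $48\sqrt5$ | $-1/80^3$ | $1,\ \frac{3175}{128},\ \frac{1975}{64}$ |
| II | $4\sqrt7$ | $1/7^4$ | $1,\ \frac{260}7,\ 49$ |
| IV | $\frac12\sqrt{33}$ | $2^{16}/11^6$ | $1,\ \frac{730}{11},\ \frac{12304}{121},\ \frac{3840}{1331}$ |

By (8) and Lemma 7, $(s\tilde s)^k\omega=-\kappa^{2k}H\,G^{-n-\mu}dX$. The term $XV(G)$ contributes no residue, because $X\,dX=\frac12dG$ and $\deg V=\mu-2$. For the other terms, the binomial series for $(c+G)^{-1/2}$ gives
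$$\beta_k=\frac{z^k}{2\sqrt c}\sum_i(-1)^iw_i\frac{(\frac12)_{n+i}}{(n+i)!}.$$
Combining this with (9), Proposition 4 becomes
$$\sum_{k\ge0}B_k\frac{(\frac12)_n}{n!}\,\Lambda_k\,z^k=\frac{4C_\ell\sqrt c}{\pi^2},\qquad \Lambda_k=(n+1)(n+2)\sum_i(-1)^iw_i\frac{(n+\frac12)_i}{(n+1)_i}.\tag{10}$$
We now expand $\Lambda_k$ and apply the multiplication formula $(x)_{mk}=m^{mk}\prod_{j=0}^{m-1}(\frac{x+j}m)_k$.

*Case I.* Here $n=3k$, and
$$B_k\frac{(\frac12)_n}{n!}=\frac{(\frac12,\frac13,\frac23,\frac16,\frac56)_k}{k!^5},\qquad\Lambda_k=\frac3{256}(5418k^2+693k+29).$$
The right side of (10) is $3\sqrt5/(2\pi^2)$. Multiplying by $256/3$ gives (I).

*Case II.* Here $n=4k$, and
$$B_k\frac{(\frac12)_n}{n!}=\frac{(\frac12,\frac18,\frac38,\frac58,\frac78)_k}{k!^5},\qquad\Lambda_k=\frac3{28}(1920k^2+304k+15).$$
The right side of (10) is $6\sqrt7/\pi^2$. Multiplying by $28/3$ gives (II).

*Case IV.* Here $n=6k$, and
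$$B_k\frac{(\frac12)_n}{n!}=\frac{(\frac1{12},\frac14,\frac5{12},\frac7{12},\frac34,\frac{11}{12})_k}{(\frac12)_k\,k!^5},\qquad\Lambda_k=\frac{12\,(267030k^3+181611k^2+25888k+1120)}{1331\,(2k+1)}.$$
The right side of (10) is $18\sqrt{33}/\pi^2$. Since $(2k+1)(\frac12)_k=(\frac32)_k$, multiplying by $1331/12$ gives (IV).

### Case III

Put $X=20y$. By Lemma 8, $y$ is a local coordinate vanishing at $q_0$. Lemmas 6 and 7 give
$$s\tilde s=\frac{2^{10}}{10^6\,y^4(1-y)^2},\qquad\omega=\frac{1250-2563y+1520y^2-200y^3}{4000\,y^3(1-y)^2}\,dy.$$
The residue of $y^{i-4k-3}(1-y)^{-2k-2}dy$ at $y=0$ is $\binom{6k+3-i}{2k+1}$. Therefore
$$\begin{aligned}\beta_k&=\frac{2^{10k}}{4000\cdot10^{6k}}\left[1250\binom{6k+3}{2k+1}-2563\binom{6k+2}{2k+1}+1520\binom{6k+1}{2k+1}-200\binom{6k}{2k+1}\right]\\[2pt]&=\frac{2^{10k}}{4000\cdot10^{6k}}\cdot\frac{32\,(6k)!\,(532k^2+126k+9)}{(2k)!\,(4k+2)!}.\end{aligned}$$
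For $m=4$, formula (9) reads
$$h_k=\frac{(4k+2)!\,(2k)!}{2^{10k+1}\,k!^6}.$$
Hence
$$h_k\beta_k=\frac1{250}\cdot\frac{(6k)!}{k!^6}\cdot\frac{532k^2+126k+9}{10^{6k}}.$$
By Proposition 4 these terms sum to $3/(8\pi^2)$. Multiplying by $250$ gives (III), and the Theorem is proved. ∎

**Remark.** In each case $s\tilde s$, as a rational function of $X$, has exactly one critical value other than $0$ and $\infty$. In cases I–IV these values are $-1/80^3$, $1/7^4$, $(3/5)^6$ and $2^{16}/11^6$. This is the tangency described in the introduction, and it accounts for the arguments of the four series.
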